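\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[alphabetic]{amsrefs}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{examplex}[lemma]{Example}
\newenvironment{example}{\begin{examplex}}{\hfill$\diamondsuit$\end{examplex}}
\numberwithin{equation}{section}

\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
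\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Canonical filtrations of tropical vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan and Maclagan constructed Harder-Narasimhan and Jordan-H\"older filtrations for tropical toric vector bundles whose defining flats are modular. We show that under this hypothesis the Harder-Narasimhan filtration is unique, and the Jordan-H\"older factors are unique up to matroid extension. A single nonmodular flat, in any matroid, can destroy existence. Measuring slopes by matroid quotients, we then construct a canonical filtration with no modularity hypothesis. When a numerical defect vanishes it is the unique Harder-Narasimhan filtration, and it computes that of every realization. Every toric vector bundle has a tropicalization with defect zero for all polarizations.
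\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine what role modularity plays in the stability theory of tropical vector bundles.

Tropical toric vector bundles were introduced by Khan and Maclagan \cite{KM} and by Kaveh and Manon \cite{KaM}. They are obtained from Klyachko's description of toric vector bundles \cite{Kly} by replacing the vector space with a matroid. A tropical toric reflexive sheaf $\cE=(\cM,\cG,\{E^i(j)\})$ consists of a matroid $\cM$ on a set $\cG$, and a decreasing chain of flats $E^i(j)$ for each ray of a fan. It is a vector bundle if these chains are compatible on each cone.

Khan and Maclagan define the slope $\mu(\cE)$, and test stability on the subsheaves given by flats. The last two parts of their main theorem \cite{KM}*{Theorem 1.4} concern this notion. One says that the stability of a toric vector bundle is detected by a well-chosen tropicalization. The other says that Jordan-H\"older and Harder-Narasimhan filtrations exist when all the $E^i(j)$ are modular flats. They prove uniqueness of the latter filtration under the further assumption that its own members are modular. Jun, Sistko, and Wright \cite{JSW} have since interpreted it as a categorical slope filtration when the matroid is modular.

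These hypotheses are restrictive, and often fail for tropicalizations. They are needed for two reasons. Degree is only superadditive when a matroid is split into a restriction and a contraction, and the image of a flat $Y$ in a contraction of $\cM$ need not be a contraction of $\cM|_Y$. That image is, however, always a \emph{matroid quotient} of $\cM|_Y$. This suggests the following definition, in which $h_i$ is the degree of the $i$th torus-invariant divisor.

\begin{definition} \label{d:intro}
The degree of a matroid quotient $\cN$ of $\cM$ is
$$\deg(\cN)=\sum_{i,j} j\,h_i\left(\rk_{\cN}(E^i(j))-\rk_{\cN}(E^i(j+1))\right).$$
The \emph{minimal slope} $\lambda(\cE)$ is the minimum of $\deg(\cN)/\rk(\cN)$ over all quotients of positive rank. We say that $\cE$ is \emph{$\lambda$-semistable} if no subsheaf has larger minimal slope.
\end{definition}

The definition applies equally to a minor of $\cM$, with the subsets of its ground set cut out by the $E^i(j)$. This is how the graded pieces are understood in the first part of our main theorem. Everywhere else, the terms stable, semistable, Harder-Narasimhan, and Jordan-H\"older have exactly the meaning given to them in \cite{KM}.

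\begin{theorem} \label{t:main}
Let $\cE$ be a tropical toric reflexive sheaf of rank $r$.
\begin{enumerate}
\item \label{i:canonical} There is a unique filtration of $\cE$ by flats whose graded pieces are $\lambda$-semistable with strictly decreasing minimal slopes. This \emph{canonical filtration} is functorial. If $\lambda_1\geq\dots\geq\lambda_r$ are these minimal slopes, repeated according to rank, then the \emph{defect} $\delta(\cE)=\deg(\cE)-\sum_p\lambda_p$ is nonnegative (Theorem~\ref{t:canonical} and Lemma~\ref{l:defect}).
\item \label{i:HN} If $\delta(\cE)=0$, then $\cE$ has exactly one Harder-Narasimhan filtration, namely the canonical filtration (Theorem~\ref{t:HN}).
\item \label{i:modular} If the $E^i(j)$ are modular, then $\delta(\cE)=0$, so the Harder-Narasimhan filtration is unique. If $\cE$ is also semistable, then its Jordan-H\"older factors are unique up to order and matroid extension (Corollary~\ref{c:modular} and Theorem~\ref{t:JH}).
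\item \label{i:trop} Let $\cE=\trop(\cF)$ for a toric vector bundle $\cF$ on a smooth projective toric variety, with Harder-Narasimhan slopes $\mu_1\geq\dots\geq\mu_r$. Then $\lambda_p\leq\mu_p$ for all $p$, and $\sum_p(\mu_p-\lambda_p)=\delta(\cE)$. If $\delta(\cE)=0$, then the canonical filtration spans the Harder-Narasimhan filtration of $\cF$. Every such $\cF$ has a tropicalization with defect zero for all polarizations (Theorem~\ref{t:trop}).
\end{enumerate}
\end{theorem}

One would like to drop the modularity hypothesis from \cite{KM} while keeping all the definitions there. Our second theorem shows that this cannot be done, even for realizable bundles, and even if the matroid may be enlarged. Its last part explains why Part~\ref{i:canonical} of Theorem~\ref{t:main} has to use a different notion of semistability.

\begin{theorem} \label{t:sharp}
\begin{enumerate}
\item Let $Q$ be a nonmodular flat of a simple matroid $\cM$. There is a tropical toric vector bundle with matroid $\cM$, in which every $E^i(j)$ other than $Q$ is modular, that has no Harder-Narasimhan filtration. It is realizable if $\cM$ is (Theorem~\ref{t:noHN}).
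\item Among realizable rank-three bundles on $\trop(\mathbb P^2)$, there is one with two Harder-Narasimhan filtrations, and a semistable one with no Jordan-H\"older filtration (Example~\ref{e:U34}).
\item There is a rank-four bundle on $\trop(\mathbb P^2)$ none of whose extensions has a Harder-Narasimhan filtration. This does not happen in smaller rank (Example~\ref{e:vamos} and Corollary~\ref{c:extension}).
\item There is a bundle on $\trop(\mathbb P^1)$ that is not semistable, but has no destabilizing subsheaf preserved by its automorphisms (Example~\ref{e:K24}).
\end{enumerate}
\end{theorem}

The idea of using minimal slopes when degree is not additive is due to Chen and Moriwaki \cite{CM}*{\S 4.3}, in the setting of adelic vector bundles, and was axiomatized by Chen and Jeannin \cite{CJ}. Once matroid quotients are chosen as the test objects, the construction in Part~\ref{i:canonical} follows their argument. The main work lies in Parts~\ref{i:modular} and \ref{i:trop}, where inequalities known for flats must be extended to all matroid quotients, including nonrealizable ones. For this we adapt the induction on extreme points and critical subspaces used for Brascamp-Lieb inequalities by Bennett, Carbery, Christ, and Tao \cite{BCCT}; see also \cites{Val, CDKSY}.

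Part~\ref{i:trop} should be compared with \cite{KM}*{Remark 7.15}, and with Devey's theorem \cite{Dev} that the stability of a toric vector bundle can be checked on the flats of some finite matroid. Those results give a matroid suited to a given bundle $\cF$. The condition $\delta(\cE)=0$ can be verified on the tropical bundle alone, and it determines the whole Harder-Narasimhan filtration of all realizations at once. Working up to matroid extension was proposed in \cite{KaM}, where the V\'amos matroid is used to obstruct splitting on $\mathbb P^1$. Example~\ref{e:vamos} borrows that use of the V\'amos matroid.

The paper is organized as follows. Section~\ref{s:background} collects the facts we need about matroids and recalls the definitions of \cite{KM}. The canonical filtration is constructed in Section~\ref{s:canonical}, and compared with Harder-Narasimhan filtrations in Section~\ref{s:HN}. Section~\ref{s:JH} treats Jordan-H\"older filtrations, and Section~\ref{s:trop} treats tropicalization. The examples making up Theorem~\ref{t:sharp} are in Section~\ref{s:sharp}.

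\medskip
\noindent {\bf Notation:} The toric variety $X_\Sigma$ is projective and simplicial of dimension $n$, with torus-invariant prime divisors $D_i$. A polarization $H$ gives positive numbers $h_i=D_i\cdot H^{n-1}$. On projective space we take $h_i=1$. The matroids in \cite{KM} carry a valuation, but stability depends only on the underlying matroid, so we omit it. Matroids are finite unless we say otherwise.

\section{Background on matroids and stability} \label{s:background}

\subsection{Quotients and modularity} \label{ss:matroids}

Our reference for matroids is \cite{Oxley}. We write $\cl$ for closure, and $\meet,\join$ for the meet and join of flats. A matroid $\cN$ on the ground set of $\cM$ is a \emph{quotient} of $\cM$ if
$$\rk_{\cN}(B')-\rk_{\cN}(B)\leq \rk_{\cM}(B')-\rk_{\cM}(B) \quad\text{whenever } B\subseteq B'.$$
Quotients may have loops. For example, the image of a vector configuration under any linear map defines a quotient. Three facts are immediate from the definition. A set and its closure in $\cM$ have the same rank in $\cN$. For any set $Z$, the matroids $\cN|_Z$ and $\cN/Z$ are quotients of $\cM|_Z$ and $\cM/Z$. Finally, a quotient with the same rank as $\cM$ equals $\cM$.

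Two flats $X,Q$ form a \emph{modular pair} if $\rk(X\join Q)+\rk(X\meet Q)=\rk(X)+\rk(Q)$. The flat $Q$ is \emph{modular} if this holds for all flats $X$. The ground set and flats of rank at most one are modular, and a meet of modular flats is modular. If $Q$ is modular and $X\subseteq Y$ are flats, then
\begin{equation} \label{eq:modularlaw}
X\join(Q\meet Y)=(X\join Q)\meet Y,
\end{equation}
and this flat is modular in the interval $[X,Y]$. See \cite{Zie}*{\S 2} or \cite{KM}*{\S 2.4}.

\begin{lemma} \label{l:pair}
If $X\subseteq Y$ are flats and $(X,Q)$ is a modular pair, then
$$\rk(X\join(Q\meet Y))-\rk(X)=\rk(Q\meet Y)-\rk(Q\meet X).$$
\end{lemma}

\begin{proof}
Set $Z=X\join(Q\meet Y)$, so $Z\join Q=X\join Q$ and $Z\meet Q=Q\meet Y$. Submodularity of rank gives
\begin{align*}
\rk(Z)-\rk(X)&\leq\rk(Q\meet Y)-\rk(Q\meet X),\\
\rk(X\join Q)-\rk(Z)&\leq \rk(Q)-\rk(Q\meet Y).
\end{align*}
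The sum of these inequalities is an equality by hypothesis, so each of them is.
\end{proof}

\subsection{Stability of tropical toric reflexive sheaves} \label{ss:stability}

We follow \cite{KM}*{\S 5 and \S 7}. A \emph{tropical toric reflexive sheaf}, or just a sheaf, is a triple $\cE=(\cM,\cG,\{E^i(j)\})$. Here $\cM$ is a simple matroid of positive rank on $\cG$, and for each ray the flats $E^i(j)$ decrease with $j\in\mathbb Z$ from $\cG$ to $\emptyset$. When $X_\Sigma$ is smooth, $\cE$ is a \emph{vector bundle} if for each cone there is a basis of $\cM$ such that every $E^i(j)$ belonging to a ray of that cone is spanned by part of the basis. Contraction can create parallel elements, and we do not distinguish a sheaf with parallel elements from its simplification.

Tensoring with a line bundle shifts the filtrations, and adds the same constant to every slope considered in this paper. We therefore always assume that $E^i(j)=\cG$ for $j\leq 0$. Fix $J\geq1$ with $E^i(j)=\emptyset$ for $j>J$, and let $A$ be the set of pairs $(i,j)$ with $1\leq j\leq J$. For $a=(i,j)\in A$ we write $E_a=E^i(j)$ and $h_a=h_i$. The degree and slope are then
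$$\deg(\cE)=\sum_{a\in A}h_a\rk(E_a),\qquad \mu(\cE)=\deg(\cE)/\rk(\cM).$$

For flats $X\subsetneq Y$, the sheaf $\cE_{Y/X}$ has matroid $(\cM|_Y)/X$, whose lattice of flats is $[X,Y]$, and filtration flats $X\join(E_a\meet Y)$. Special cases are the subsheaf $\cE_Y=\cE_{Y/\emptyset}$ and the quotient sheaf $\cE/X=\cE_{\cG/X}$. The sheaf $\cE$ is \emph{semistable} if $\mu(\cE_Y)\leq\mu(\cE)$ for all proper nonempty flats $Y$, and \emph{stable} if these inequalities are strict.

A chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_m=\cG$ is a \emph{Harder-Narasimhan filtration} if its factors $\cE_{F_k/F_{k-1}}$ are semistable with strictly decreasing slopes. For semistable $\cE$, it is a \emph{Jordan-H\"older filtration} if its factors are stable of slope $\mu(\cE)$.

Following \cite{KaM}, a sheaf $\cE'$ is an \emph{extension} of $\cE$ if $\cM$ is the restriction of $\cM'$ to a spanning set, and each $E'_a$ is the closure of $E_a$ in $\cM'$. An extension has the same rank and degree.

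\section{The canonical filtration} \label{s:canonical}

In this section we prove Part~\ref{i:canonical} of Theorem~\ref{t:main}. Apart from Proposition~\ref{p:P1}, everything here is valid for arbitrary weights $\bh=(h_a)\in\mathbb R^A_{\geq 0}$.

\subsection{Presentations}

A subsheaf of a quotient sheaf need not agree with the corresponding quotient of a subsheaf, because closures are taken at different stages. We avoid this by not taking closures.

\begin{definition}
A \emph{presentation} $\cP=(\cM,\cG,\{S_a\})$ is a loopless matroid $\cM$ on a nonempty set $\cG$, together with subsets $S_a\subseteq\cG$ for $a\in A$. For a matroid $\cN$ on a subset $T$ of $\cG$ we set
$$\deg(\cN)=\sum_{a \in A} h_a\rk_{\cN}(S_a\cap T),$$
and $\mu(\cN)=\deg(\cN)/\rk(\cN)$ if the rank is positive. The degree and slope of $\cP$ are those of $\cM$. The \emph{minimal slope} $\lambda(\cP)$ is the minimum of $\mu(\cN)$ over the quotients $\cN$ of $\cM$ of positive rank.

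For flats $X\subsetneq Y$ we write $Y/X$ for the presentation with matroid $(\cM|_Y)/X$ and subsets $S_a\cap(Y\setminus X)$, and abbreviate $Y/\emptyset$ to $Y$. We call $\cP$ \emph{$\lambda$-semistable} if $\lambda(Y)\leq\lambda(\cP)$ for all nonempty flats $Y$.
\end{definition}

Classically this corresponds to remembering a surjection from a sum of line bundles onto a sheaf, and presenting each subquotient by some of the same line bundles. We always have $\lambda(\cP)\leq\mu(\cP)$.

A sheaf $\cE$ is a presentation with $S_a=E_a$. Replacing the $S_a$ by their closures does not change the degree of any quotient. Thus $Y/X$ and $\cE_{Y/X}$ have the same slope and the same minimal slope. For $X\subsetneq Z\subseteq Y$ we have $X\join(E_a\meet Z)\subseteq(X\join(E_a\meet Y))\meet Z$, so
\begin{equation} \label{eq:subofquotient}
\mu(Z/X)\leq\mu\big((\cE_{Y/X})_Z\big).
\end{equation}
By \eqref{eq:modularlaw}, equality holds when the $E_a$ are modular.

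A \emph{morphism} $\phi\colon\cP\to\cP'$ is a strong map respecting the subsets. Explicitly, it is a map $\phi\colon\cG\to\cG'\sqcup\{0\}$, where $0$ is treated as a loop, such that $\phi(S_a)\subseteq S'_a\cup\{0\}$ and $B\mapsto\rk_{\cM'}(\phi(B))$ is the rank function of a quotient of $\cM$.

\begin{lemma} \label{l:basic}
Let $\cP$ be a presentation, and let $X,Y,Z$ be flats.
\begin{enumerate}
\item \label{i:super} If $\cN$ is a matroid on $T\subseteq\cG$ and $U\subseteq T$, then $\deg(\cN)\geq\deg(\cN|_U)+\deg(\cN/U)$.
\item \label{i:chain} If $\emptyset=Y_0\subsetneq\dots\subsetneq Y_m=\cG$ are flats and $\cN$ is a quotient of $\cM$, then
$$\deg(\cN)\geq\sum_{k=1}^m\lambda(Y_k/Y_{k-1})\left(\rk_{\cN}(Y_k)-\rk_{\cN}(Y_{k-1})\right).$$
\item \label{i:ext} If $X\subsetneq Z\subsetneq Y$, then $\lambda(Y/X)\geq\min(\lambda(Z/X),\lambda(Y/Z))$.
\item \label{i:image} If the image of a morphism $\cP\to\cP'$ spans $\cM'$, then $\lambda(\cP)\leq\lambda(\cP')$. In particular, if $X\subseteq Y\meet Z$ and $Y\not\subseteq Z$, then $\lambda(Y/X)\leq\lambda((Y\join Z)/Z)$.
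\item \label{i:equal} If $\lambda(\cP)=\mu(\cP)$, then $\mu(Y)\leq\mu(\cP)$ for all nonempty $Y$, so $\cP$ is $\lambda$-semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq T$, submodularity gives $\rk_{\cN}(S)\geq\rk_{\cN}(S\cap U)+\rk_{\cN}(S\cup U)-\rk_{\cN}(U)$. Taking $S=S_a\cap T$ and summing with weights $h_a$ proves \eqref{i:super}. Iterating \eqref{i:super} proves \eqref{i:chain}, because $(\cN|_{Y_k})/Y_{k-1}$ is a quotient of the matroid of $Y_k/Y_{k-1}$. Part~\eqref{i:ext} follows from \eqref{i:chain} applied to $Y/X$.

For \eqref{i:image}, let $\cN'$ be a quotient of $\cM'$. Then $B\mapsto\rk_{\cN'}(\phi(B))$ defines a quotient of $\cM$. It has the same rank as $\cN'$, and degree at most $\deg(\cN')$. The second statement is the case of the morphism $Y/X\to(Y\join Z)/Z$ that sends elements of $Z$ to $0$ and fixes the others.

For \eqref{i:equal} we may assume $Y\neq\cG$. By \eqref{i:image} we have $\mu(\cG/Y)\geq\lambda(\cG/Y)\geq\mu(\cP)$. Then \eqref{i:super} gives $\deg(Y)\leq\deg(\cP)-\deg(\cG/Y)\leq\mu(\cP)\rk(Y)$.
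\end{proof}

\subsection{Existence and uniqueness}

For $t\in\mathbb R$, let $F^t=F^t(\cP)$ be the join of all nonempty flats $Y$ with $\lambda(Y)\geq t$.

\begin{theorem} \label{t:canonical}
Every presentation $\cP$ has a unique chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_m=\cG$ such that each $F_k/F_{k-1}$ is $\lambda$-semistable and the numbers $t_k=\lambda(F_k/F_{k-1})$ strictly decrease. Setting $t_0=\infty$ and $t_{m+1}=-\infty$, we have
\begin{equation} \label{eq:Ft}
F^t=F_k\quad\text{for } t_{k+1}<t\leq t_k.
\end{equation}
Every morphism $\cP\to\cP'$ maps $F^t(\cP)$ into $F^t(\cP')\cup\{0\}$.
\end{theorem}

\begin{proof}
Suppose that $\lambda(Y),\lambda(Z)\geq t$ and $Y\not\subseteq Z$. By parts \eqref{i:ext} and \eqref{i:image} of Lemma~\ref{l:basic},
$$\lambda(Y\join Z)\geq\min\big(\lambda(Z),\lambda((Y\join Z)/Z)\big)\geq t.$$
Hence $\lambda(F^t)\geq t$ whenever $F^t\neq\emptyset$. Using part \eqref{i:ext} again, we get
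\begin{equation} \label{eq:torsionfree}
\lambda(Y/F^t)<t\quad\text{for all flats } Y\supsetneq F^t.
\end{equation}
Let $\emptyset=F_0\subsetneq\dots\subsetneq F_m=\cG$ be the distinct flats $F^t$, and put $t_k=\lambda(F_k)$ for $1 \leq k \leq m$. If $F_k=F^t$, then $t\leq t_k$ and $F_k\subseteq F^{t_k}\subseteq F^t$. Thus $t_k$ is the largest $t$ with $F^t=F_k$. It follows that the $t_k$ strictly decrease and satisfy \eqref{eq:Ft}. Letting $t$ decrease to $t_k$ in \eqref{eq:torsionfree} gives $\lambda(Y/F_{k-1})\leq t_k$ for all $Y\supsetneq F_{k-1}$. On the other hand $\lambda(F_k/F_{k-1})\geq\lambda(F_k)=t_k$ by Lemma~\ref{l:basic}\eqref{i:image}. So $F_k/F_{k-1}$ is $\lambda$-semistable with minimal slope $t_k$.

For uniqueness it suffices to show that any chain as in the statement satisfies \eqref{eq:Ft}. Let $t_{k+1}<t\leq t_k$. If $k\geq1$, then $\lambda(F_k)\geq t_k$ by Lemma~\ref{l:basic}\eqref{i:ext}, so $F_k\subseteq F^t$. Conversely, suppose $\lambda(Y)\geq t$, and let $l$ be least with $Y\subseteq F_l$. Then
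$$t\leq\lambda(Y)\leq\lambda((Y\join F_{l-1})/F_{l-1})\leq t_l,$$
so $l\leq k$. This shows $F^t\subseteq F_k$.

Finally, let $\phi$ be a morphism, and let $Y'$ be the closure of $\phi(F^t(\cP))\setminus\{0\}$. If $Y'$ is nonempty, then $\lambda(Y')\geq t$ by Lemma~\ref{l:basic}\eqref{i:image}, so $Y'\subseteq F^t(\cP')$.
\end{proof}

\begin{definition}
The chain of Theorem~\ref{t:canonical} is the \emph{canonical filtration} of $\cP$. For $1\leq p\leq r=\rk(\cM)$ we set $\lambda_p(\cP)=\max\{t:\rk(F^t)\geq p\}$. This sequence lists each $t_k$ exactly $\rk(F_k)-\rk(F_{k-1})$ times. The \emph{defect} of $\cP$ is $\delta(\cP)=\deg(\cP)-\sum_p\lambda_p(\cP)$.
\end{definition}

\begin{lemma} \label{l:defect}
We have $\delta(\cP)\geq0$, with equality if and only if $\deg(\cP)=\sum_k\deg(F_k/F_{k-1})$ and $\mu(F_k/F_{k-1})=t_k$ for all $k$. Every flat $Z$ of rank $q \geq 1$ satisfies
\begin{equation} \label{eq:polygon}
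\deg(Z)\leq\lambda_1+\dots+\lambda_q+\delta(\cP).
\end{equation}
If a sheaf $\cE'$ is an extension of $\cE$, then $\delta(\cE')\leq\delta(\cE)$.
\end{lemma}

\begin{proof}
The first claim follows from $\deg(\cP)\geq\sum_k\deg(F_k/F_{k-1})$ and $\mu(F_k/F_{k-1})\geq t_k$.

For the second, let $\cN$ be the quotient of $\cM$ with $\rk_{\cN}(B)=\rk(B\cup Z)-\rk(Z)$, and set
$$q_k=\big(\rk(F_k)-\rk(F_{k-1})\big)-\big(\rk_{\cN}(F_k)-\rk_{\cN}(F_{k-1})\big).$$
Parts \eqref{i:super} and \eqref{i:chain} of Lemma~\ref{l:basic} give $\deg(Z)\leq\deg(\cP)-\deg(\cN)\leq\delta(\cP)+\sum_kt_kq_k$. Since $0\leq q_k\leq\rk(F_k)-\rk(F_{k-1})$ and $\sum_kq_k=q$, the last sum is at most $\lambda_1+\dots+\lambda_q$.

The inclusion of $\cE$ in an extension $\cE'$ is a morphism that preserves the rank of every subset. By Theorem~\ref{t:canonical} we have $\lambda_p(\cE')\geq\lambda_p(\cE)$ for all $p$, and the degrees are equal.
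\end{proof}

On $\trop(\mathbb P^1)$ the minimal slope can be written down explicitly. Bundles there need not split \cite{KM}*{Example 6.5}, but the integrality predicted by Grothendieck's theorem survives.

\begin{proposition} \label{p:P1}
For a sheaf $\cE$ on $\trop(\mathbb P^1)$, the minimal slope is the largest integer $t$ such that $E^0(j)\join E^1(l)=\cG$ whenever $j+l=t+1$. In particular, all $\lambda_p(\cE)$ are integers.
\end{proposition}

\begin{proof}
Our normalization gives $t\geq0$. Every quotient $\cN$ satisfies $\rk_{\cN}(E^0(j))+\rk_{\cN}(E^1(t+1-j))\geq\rk(\cN)$. Summing over $1\leq j\leq t$ gives $\deg(\cN)\geq t\rk(\cN)$. By maximality of $t$, some hyperplane $Z$ contains $E^0(j)\join E^1(l)$ with $j+l=t+2$. Then $\lambda(\cE)\leq\deg(\cG/Z)\leq(j-1)+(l-1)=t$. For the last claim, apply this to the sheaves $\cE_{F_k/F_{k-1}}$.
\end{proof}

\section{Harder-Narasimhan filtrations} \label{s:HN}

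We now return to the definitions of \cite{KM}. We first show that defect zero implies existence and uniqueness, and then give a criterion for the defect to vanish.

\subsection{Sheaves with defect zero}

\begin{theorem} \label{t:HN}
If $\delta(\cE)=0$, then the canonical filtration is a Harder-Narasimhan filtration of $\cE$, and there is no other.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:defect}, the slope and minimal slope of $\cE_{F_k/F_{k-1}}$ both equal $t_k$. This sheaf is therefore semistable by Lemma~\ref{l:basic}\eqref{i:equal}, which proves the first claim.

Let $\emptyset=G_0\subsetneq\dots\subsetneq G_{m'}=\cG$ be a Harder-Narasimhan filtration. By \eqref{eq:subofquotient} it has the following property:
\begin{equation} \label{eq:weakHN}
\begin{split}
&\text{the numbers } s_l=\mu(G_l/G_{l-1})\text{ strictly decrease, and}\\
&\mu(Z/G_{l-1})\leq s_l\text{ for all flats } G_{l-1}\subsetneq Z\subseteq G_l.
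\end{split}
\end{equation}
We show by induction on the rank that, in any presentation $\cP$ with defect zero, a chain satisfying \eqref{eq:weakHN} is the canonical filtration.

Let $l$ be least with $F_1\subseteq G_l$, and set $q=\rk(G_1)$. By Lemma~\ref{l:basic}\eqref{i:image}, \eqref{eq:weakHN}, and \eqref{eq:polygon},
$$t_1\leq\lambda((F_1\join G_{l-1})/G_{l-1})\leq s_l\leq s_1\leq\frac{\lambda_1+\dots+\lambda_q}{q}\leq t_1.$$
So equality holds throughout. From $s_l=s_1$ we get $F_1\subseteq G_1$, and from the last equality we get $q\leq\rk(F_1)$. Thus $G_1=F_1$. If $F_1\neq\cG$, then the canonical filtration of $\cG/F_1$ is given by the remaining $F_k$, by the uniqueness in Theorem~\ref{t:canonical}. Since $\deg(\cG/F_1)\leq\deg(\cP)-t_1\rk(F_1)$, its defect is at most zero, and so is zero. The remaining $G_l$ satisfy \eqref{eq:weakHN} in $\cG/F_1$, so the induction hypothesis applies.
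\end{proof}

\subsection{Admissible families} \label{ss:admissible}

To treat modular flats and vector spaces together, let $\cK$ be a simple matroid of finite positive rank whose ground set may be infinite. Fix flats $E^i(j)$ of $\cK$ as in \S\ref{ss:stability}, again indexed by $a \in A$.

\begin{definition}
A set $\cL$ of flats of $\cK$ containing $\emptyset$ and the ground set is \emph{admissible} if, for all $a\in A$ and all $X\subseteq Y$ in $\cL$, the pair $(X,E_a)$ is modular and $X\join(E_a\meet Y)\in\cL$.
\end{definition}

Fix an admissible family $\cL$. A finite subset $\cG$ of the ground set determines a sheaf $\cE(\cG)$, with matroid $\cK|_{\cG}$ and flats $E_a\cap\cG$. For a flat $Z$ of $\cK$ we write $Z^\circ=Z\cap\cG$, and say that $\cG$ \emph{spans} $Z$ if $\cl(Z^\circ)=Z$.

In this subsection the weights $\bh$ vary over $\mathbb R^A_{\geq0}$, and we indicate this with a subscript. Set $D_{\bh}(Z)=\sum_ah_a\rk(E_a\meet Z)$. For $X\subsetneq Y$ in $\cL$, let $\Pi(X,Y)$ be the set of $\bh\in\mathbb R^A_{\geq0}$ satisfying
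\begin{equation} \label{eq:Pi}
D_{\bh}(Y)-D_{\bh}(Z)\geq\rk(Y)-\rk(Z)\quad\text{for all } Z\in\cL\text{ with } X\subseteq Z\subsetneq Y.
\end{equation}
All coefficients in \eqref{eq:Pi} are integers between $0$ and $\rk(\cK)$. Hence $\Pi(X,Y)$ is a polyhedron, and only finitely many polyhedra arise as $X$ and $Y$ vary. The next lemma is the step modelled on \cite{BCCT}.

\begin{lemma} \label{l:key}
For $X\subsetneq Y$ in $\cL$ there is a finite set $\cC(X,Y)\subseteq\cL$, containing $X$, $Y$, and all $E_a\meet Y$, with the following property. If $\cG$ spans every member of $\cC(X,Y)$, then $\lambda_{\bh}(Y^\circ/X^\circ)\geq1$ for all $\bh\in\Pi(X,Y)$.
\end{lemma}

\begin{proof}
We use induction on $\rk(Y)-\rk(X)$. Begin with the set consisting of $X$, $Y$, and the $E_a\meet Y$. The function $\bh\mapsto\lambda_{\bh}(Y^\circ/X^\circ)$ is a minimum of linear forms with nonnegative coefficients, so it is concave and nondecreasing. As $\Pi(X,Y)$ lies in the nonnegative orthant, each of its points is coordinatewise at least a convex combination of vertices. It is thus enough to handle each of the finitely many vertices $\bh$ by adding finitely many flats.

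Suppose first that $\bh$ gives equality in \eqref{eq:Pi} for some $Z\neq X$. Clearly $\bh\in\Pi(Z,Y)$. Subtracting this equality from the inequalities for the flats between $X$ and $Z$ shows that $\bh\in\Pi(X,Z)$. We add $\cC(X,Z)\cup\cC(Z,Y)$. The induction hypothesis and Lemma~\ref{l:basic}\eqref{i:ext} then give $\lambda_{\bh}(Y^\circ/X^\circ)\geq1$.

Otherwise, the only constraints that can hold with equality at $\bh$ are those of the form $h_a\geq0$ and the one for $Z=X$. Since $\bh$ is a vertex, it has at most one nonzero coordinate. The constraint for $Z=X$ shows that it has exactly one, say $h_a$. The flat $Z=X\join(E_a\meet Y)$ lies in $\cL$ and has $E_a\meet Z=E_a\meet Y$, so $D_{\bh}(Z)=D_{\bh}(Y)$. By \eqref{eq:Pi} this forces $Z=Y$. Lemma~\ref{l:pair} now turns the constraint for $X$ into $h_a\geq1$. Since $\cG$ spans $X$ and $E_a\meet Y$, the subset with index $a$ spans the matroid of $Y^\circ/X^\circ$. Every quotient $\cN$ of that matroid therefore has $\deg_{\bh}(\cN)=h_a\rk(\cN)\geq\rk(\cN)$. This case includes the base of the induction.
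\end{proof}

For a chain $X_0\subsetneq\dots\subsetneq X_m$ in $\cL$, set
$$\tau_k=\frac{D_{\bh}(X_k)-D_{\bh}(X_{k-1})}{\rk(X_k)-\rk(X_{k-1})}\geq0.$$
We call the chain \emph{good for $\bh$} if the $\tau_k$ strictly decrease, and $\bh/\tau_k\in\Pi(X_{k-1},X_k)$ whenever $\tau_k>0$.

\begin{lemma} \label{l:good}
Any two flats $X\subsetneq Y$ in $\cL$ are the ends of a chain that is good for $\bh$. If a chain is good for $\bh$ and $\cG$ spans every member of $\cC(X_{k-1},X_k)$, then
$$\lambda_{\bh}(X_k^\circ/X_{k-1}^\circ)=\mu_{\bh}(X_k^\circ/X_{k-1}^\circ)=\tau_k.$$
\end{lemma}

\begin{proof}
Start with $X_0=X$. Given $X_{k-1}\neq Y$, choose $X_k\in\cL$ with $X_{k-1}\subsetneq X_k\subseteq Y$ so that $\tau_k$ is maximal, and subject to this so that the rank is maximal. This is possible because only finitely many values of $\tau_k$ occur. If $\tau_{k+1}\geq\tau_k$, then $X_{k+1}$ would have been preferred to $X_k$, so the $\tau_k$ strictly decrease. For $Z\in\cL$ between $X_{k-1}$ and $X_k$ we have $D_{\bh}(Z)-D_{\bh}(X_{k-1})\leq\tau_k(\rk(Z)-\rk(X_{k-1}))$. Hence $D_{\bh}(X_k)-D_{\bh}(Z)\geq\tau_k(\rk(X_k)-\rk(Z))$, and the chain is good.

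In the second claim, the slope equals $\tau_k$ by Lemma~\ref{l:pair}. The minimal slope is at least $\tau_k$ by Lemma~\ref{l:key} if $\tau_k>0$, and trivially if $\tau_k=0$.
\end{proof}

\begin{theorem} \label{t:admissible}
Let $\cL$ be an admissible family. There is a finite set $\cC\subseteq\cL$ such that, whenever $\cG$ spans every member of $\cC$, the sheaf $\cE(\cG)$ has defect zero for all $\bh$.
\end{theorem}

\begin{proof}
Consider chains in $\cL$ from $\emptyset$ to the ground set. The \emph{type} of such a chain is the list of the numbers $\rk(X_k)$ and $\rk(E_a\meet X_k)$, and of the polyhedra $\Pi(X_{k-1},X_k)$. There are finitely many types, and whether a chain is good for $\bh$ depends only on its type. Choose one chain of each type, and let $\cC$ be the union of the sets $\cC(X_{k-1},X_k)$ over the chosen chains.

Given $\bh$, one of the chosen chains is good for $\bh$ by Lemma~\ref{l:good}. By that lemma and Lemma~\ref{l:basic}\eqref{i:equal}, each $X_k^\circ/X_{k-1}^\circ$ is $\lambda$-semistable with minimal slope $\tau_k$. So the $X_k^\circ$ form the canonical filtration of $\cE(\cG)$. The sum $\sum_k\tau_k(\rk(X_k)-\rk(X_{k-1}))$ telescopes to $\sum_ah_a\rk(E_a)$. This is the degree of $\cE(\cG)$, since $\cG$ spans each $E_a$.
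\end{proof}

\begin{corollary} \label{c:modular}
If the matroid of a sheaf $\cE$ has an admissible family, then $\delta(\cE)=0$, and $\cE$ has a unique Harder-Narasimhan filtration. This holds in particular when all $E^i(j)$ are modular.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{t:admissible} and \ref{t:HN} with $\cK=\cM$ and $\cG$ the whole ground set. When the $E^i(j)$ are modular, the set of all flats is admissible.
\end{proof}

\begin{corollary} \label{c:extension}
If the matroid of $\cE$ is realizable over a field, or has rank at most three, then $\cE$ has an extension with defect zero for all polarizations.
\end{corollary}

\begin{proof}
In both cases $\cM$ is a spanning restriction of a simple matroid $\cK$ all of whose flats are modular. In the realizable case we take a projective space, and in rank at most two we take $\cM$ itself. In rank three we add a new common point for each pair of disjoint lines, repeat this, and take the union. Apply Theorem~\ref{t:admissible} to the closures of the $E^i(j)$, with $\cL$ the set of all flats of $\cK$, and choose $\cG$ to contain the ground set of $\cM$.
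\end{proof}

\section{Jordan-H\"older filtrations} \label{s:JH}

\subsection{Existence}

For sheaves with defect zero there is a filtration with stable factors, provided the factors are formed by contracting before restricting. When the $E^i(j)$ are modular the order does not matter, by \eqref{eq:modularlaw}, so the following contains \cite{KM}*{Theorem 7.23}.

\begin{proposition}
Let $\cE$ be semistable with $\delta(\cE)=0$. There are flats $\emptyset=F_0\subsetneq\dots\subsetneq F_m=\cG$ such that each $(\cE/F_{k-1})_{F_k}$ is stable of slope $\mu(\cE)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:HN} the canonical filtration is trivial, so $\lambda(\cE)=\mu(\cE)$. We prove the claim for all sheaves with this property, by induction on the rank. Such a sheaf is semistable by Lemma~\ref{l:basic}\eqref{i:equal}. Let $F_1$ be a minimal nonempty flat of slope $\mu(\cE)$, so $\cE_{F_1}$ is stable. If $F_1\neq\cG$, then parts \eqref{i:image} and \eqref{i:super} of Lemma~\ref{l:basic} give $\mu(\cE)\leq\lambda(\cE/F_1)\leq\mu(\cE/F_1)\leq\mu(\cE)$. So the induction hypothesis applies to $\cE/F_1$. This finishes the proof, as $(\cE/F_1)/Z=\cE/Z$ for $Z\supseteq F_1$.
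\end{proof}

\subsection{Uniqueness of the factors}

For the rest of this section $\cE$ is semistable of slope $\mu$, and the $E_a$ are modular. Set $D(Z)=\sum_ah_a\rk(E_a\meet Z)$. By Lemma~\ref{l:pair} we have $\deg(Y/X)=D(Y)-D(X)$, and semistability says that $D(Z)\leq\mu\rk(Z)$ for all flats $Z$. We call $Z$ \emph{tight} if equality holds. Since \eqref{eq:subofquotient} is an equality here, the Jordan-H\"older filtrations of $\cE$ are exactly the maximal chains of tight flats.

The classical uniqueness proof rests on Schur's lemma, which is proved by looking at a kernel. In a matroid, the map $Y\to\cG/F$ can lower the rank although $Y\meet F$ is empty, so there may be no kernel to look at. Tight flats need not be modular, and the following statement therefore needs a different proof.

\begin{proposition} \label{p:schur}
Let $Y$ be a minimal nonempty tight flat, and let $F$ be a tight flat with $Y\not\subseteq F$. Then $\rk(F\join Y)=\rk(F)+\rk(Y)$.
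\end{proposition}

\begin{proof}
Let $\cN$ be the quotient of $\cM|_Y$ with $\rk_{\cN}(B)=\rk(F\cup B)-\rk(F)$, and set $c=\rk(\cN)/\rk(Y)>0$. Suppose for a contradiction that $c<1$. Then $\rk(Y)\geq2$. For flats $Z\subseteq Y$ define
$$f(Z)=\rk_{\cN}(Z)-c\rk(Z),$$
so $f(\emptyset)=f(Y)=0$. Since $F$ is tight, $\deg(\cN)\leq D(F\join Y)-D(F)\leq\mu\rk(\cN)$. Since $Y$ is tight, this says that
\begin{equation} \label{eq:fsum}
\sum_ah_af(E_a\meet Y)=\deg(\cN)-cD(Y)\leq0.
\end{equation}

We first show that $f\geq0$. Suppose that $f$ takes a negative minimum at a flat $U$, so $\emptyset\subsetneq U\subsetneq Y$. Apply Lemma~\ref{l:good}, with $\cK=\cM$ and $\cL$ the set of all flats, to $\emptyset\subsetneq U$ and to $U\subsetneq Y$. Concatenating the two chains gives
$$\emptyset=Y_0\subsetneq\dots\subsetneq Y_l=U\subsetneq\dots\subsetneq Y_m=Y$$
with $\lambda(Y_k/Y_{k-1})=\mu(Y_k/Y_{k-1})=\tau_k$, and $\tau_k>\tau_{k+1}$ for all $k\neq l$. Neither $Y_1$ nor $Y_{m-1}$ is tight, so $\tau_1<\mu<\tau_m$. We have $D(Y)=\sum_k\tau_k(\rk(Y_k)-\rk(Y_{k-1}))$. Together with Lemma~\ref{l:basic}\eqref{i:chain} this gives
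\begin{align*}
\deg(\cN)-cD(Y)&\geq\sum_{k=1}^m\tau_k\big(f(Y_k)-f(Y_{k-1})\big)\\
&=(\tau_1-\tau_m)f(U)+\sum_{k=1}^{m-1}(\tau_k-\tau_{k+1})\big(f(Y_k)-f(U)\big).
\end{align*}
The first term is positive. In the last sum the term with $k=l$ vanishes, and the others are nonnegative. This contradicts \eqref{eq:fsum}, so $f\geq0$. As all $h_a$ are positive, \eqref{eq:fsum} now shows that $f(E_a\meet Y)=0$ for all $a$.

Let $X$ be maximal among the flats $X\subsetneq Y$ with $f(X)=0$. We next show that $Y$ is modular in the interval $[X,\cG]$. Set $X_a=X\join(E_a\meet Y)$. The pair $(X,E_a\meet Y)$ is modular by Lemma~\ref{l:pair}, and $\rk_{\cN}$ is submodular, so
$$f(X_a)+f(E_a\meet X)\leq f(X)+f(E_a\meet Y)=0.$$
Thus $f(X_a)=0$, and $X_a$ is either $X$ or $Y$. If $X$ were empty, then each $E_a\meet Y$ would be $\emptyset$ or $Y$, and every flat contained in $Y$ would be tight. This is impossible because $\rk(Y)\geq2$. So $X$ is nonempty and not tight. With $I=\{a:X_a=Y\}$ we obtain
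$$\sum_{a\in I}h_a=\mu(Y/X)>\mu.$$
The flat $W=\bigwedge_{a\in I}(X\join E_a)$ contains $Y$, and is modular in $[X,\cG]$ by \S\ref{ss:matroids}. For $a\in I$ we have $Y\join(E_a\meet W)=(Y\join E_a)\meet W=W$. If $W\neq Y$ it follows that $\mu(W/Y)\geq\sum_{a\in I}h_a>\mu$. This contradicts semistability, as $Y$ is tight. So $Y=W$ is modular in $[X,\cG]$.

Finally, let $Z=(F\join X)\meet Y$. By this modularity,
$$\rk(Z)=\rk(Y)-\big(\rk_{\cN}(Y)-\rk_{\cN}(X)\big)=\rk(Y)-c\big(\rk(Y)-\rk(X)\big)>\rk(X).$$
But $X\subseteq Z\subseteq F\join X$, so $\rk_{\cN}(Z)=\rk_{\cN}(X)$. Hence $f(Z)<f(X)=0$, contradicting $f\geq0$.
\end{proof}

In the next lemma, covering refers to the poset of tight flats.

\begin{lemma} \label{l:cover}
Let $X',Y',X$ be tight flats such that $Y'$ covers $X'$, $X'\subseteq X$, and $Y'\not\subseteq X$. Then $Y=X\join Y'$ is tight and covers $X$, and $\cE_{Y/X}$ is an extension of $\cE_{Y'/X'}$.
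\end{lemma}

\begin{proof}
The sheaf $\cE/X'$ is semistable of slope $\mu$ and has modular filtration flats. Its tight flats are those of $\cE$ that contain $X'$. Proposition~\ref{p:schur} applied to it gives
\begin{equation} \label{eq:skew}
\rk(Z\join Y')-\rk(Z)=\rk(Y')-\rk(X')
\end{equation}
for every tight $Z\supseteq X'$ not containing $Y'$.

Take $Z=X$. The function $B\mapsto\rk(B\cup X)-\rk(X)$ on subsets of $Y'\setminus X'$ defines a quotient of the matroid of $Y'/X'$. By \eqref{eq:skew} it has full rank, so it equals that matroid. Thus the matroid of $Y'/X'$ is a spanning restriction of that of $Y/X$. Since $X\join(E_a\meet Y')\subseteq X\join(E_a\meet Y)$, we get $\mu(Y/X)\geq\mu(Y'/X')=\mu$. The reverse inequality holds because $X$ is tight. So $Y$ is tight, and all these inclusions are equalities, which means that $\cE_{Y/X}$ is an extension of $\cE_{Y'/X'}$. If $Z$ is tight and $X\subseteq Z\subsetneq Y$, then \eqref{eq:skew} gives $\rk(Z)=\rk(X)$. So $Y$ covers $X$.
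\end{proof}

The rest of the argument is the Jordan-H\"older theorem for semimodular lattices, in the form given by Gr\"atzer and Nation \cite{GN} and by Cz\'edli and Schmidt \cite{CS}.

\begin{theorem} \label{t:JH}
Let $\cE$ be a semistable sheaf with all $E^i(j)$ modular. For any two Jordan-H\"older filtrations $(F_k)$ and $(G_l)$ of $\cE$, there is a bijection between their factors under which corresponding factors have a common stable extension.
\end{theorem}

\begin{proof}
Set $X_{k,l}=F_k\join G_l$. These flats are tight by Lemma~\ref{l:cover} and induction on $k$. Given $k\geq1$, let $l\geq1$ be least with $F_k\subseteq X_{k-1,l}$. Then $X=X_{k-1,l-1}$ contains neither $F_k$ nor $G_l$. By Lemma~\ref{l:cover} both $X\join F_k$ and $X\join G_l$ cover $X$. The first is contained in the second, so they are the same flat $Y$. The stable sheaf $\cE_{Y/X}$ is an extension of both $\cE_{F_k/F_{k-1}}$ and $\cE_{G_l/G_{l-1}}$.

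Moreover, $G_l$ is contained in $X_{k,l-1}=Y$ but not in $X_{k-1,l-1}$. So the same construction with the two filtrations exchanged sends $l$ back to $k$. By symmetry, $k\mapsto l$ is a bijection.
\end{proof}

\begin{example}
The factors need not be isomorphic. Let $\cM$ be the simple rank-three matroid on $\{1,\dots,5\}$ whose only line with more than two points is $\{1,2,3\}$. On $\trop(\mathbb P^1\times\mathbb P^1)$, with $\bh=(1,1,1,1)$, set $E^i(j)=\{i\}$ for $1\leq j\leq c_i$ and $E^i(j)=\emptyset$ for $j>c_i$, where $(c_1,\dots,c_4)=(2,2,2,3)$. This bundle is semistable of slope $3$, and its proper nonempty tight flats are $\{1,2,3\}$ and $\{4\}$. The rank-two factors of the two Jordan-H\"older filtrations have matroids $U_{2,3}$ and $U_{2,4}$.
\end{example}

\section{Tropicalization} \label{s:trop}

In this section $X_\Sigma$ is smooth and projective over an algebraically closed field. Let $\cF$ be a toric vector bundle of rank $r$, given by filtrations $E^i(j)$ of a vector space $E$. We normalize and index these as in \S\ref{ss:stability}. A tropicalization of $\cF$ is determined by a finite set $\cG$ of nonzero, pairwise nonproportional vectors that spans every intersection of the $E^i(j)$ \cite{KM}*{\S 5.2}. It is the sheaf $\cE(\cG)$ of \S\ref{ss:admissible}, where $\cK$ is the projective space of $E$.

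We use two standard facts. First, the saturated equivariant subsheaves of $\cF$ correspond to subspaces $W\subseteq E$, with filtrations $E^i(j)\cap W$ \cite{HNS}*{Proposition 2.3}, and so with degree $D(W)=\sum_ah_a\dim(E_a\cap W)$. Second, the Harder-Narasimhan filtration of $\cF$ is unique, so it is equivariant, and is given by a chain of subspaces. Let $\mu_1\geq\dots\geq\mu_r$ be its slopes, repeated according to rank, and let $V^t$ be the member whose dimension is the number of $p$ with $\mu_p\geq t$. All nonzero subsheaves of the corresponding quotient of $\cF$ have slope less than $t$, so
\begin{equation} \label{eq:classical}
D(W)-D(V^t)<t\,(\dim W-\dim V^t)\quad\text{for all } W\supsetneq V^t.
\end{equation}

Let $\cL(\cF)$ be the smallest set of subspaces that contains $0$ and $E$, and contains $X+(E_a\cap Y)$ for all $a$ whenever it contains $X\subseteq Y$.

\begin{theorem} \label{t:trop}
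\begin{enumerate}
\item For every tropicalization $\cE$ of $\cF$ we have $F^t(\cE)\subseteq V^t$ for all $t$. Consequently $\lambda_p(\cE)\leq\mu_p$ for all $p$, and
$$\sum_{p=1}^r\big(\mu_p-\lambda_p(\cE)\big)=\delta(\cE).$$
\item We have $V^t=\spann(F^t(\cE))$ for all $t$ if and only if $\delta(\cE)=0$. In that case $\cF$ is semistable if and only if $\cE$ is.
\item There is a finite subset of $\cL(\cF)$ such that every tropicalization whose ground set spans its members has defect zero for all polarizations.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $Y=F^t(\cE)$ and $W=\spann(Y)+V^t$, and suppose that $W\neq V^t$. The images of the vectors of $Y$ in $E/V^t$ define a quotient $\cN$ of $\cM|_Y$ of rank $\dim W-\dim V^t$. We have $\rk_{\cN}(E_a\cap Y)\leq\dim(E_a\cap W)-\dim(E_a\cap V^t)$. So \eqref{eq:classical} gives $\mu(\cN)<t$, contradicting $\lambda(Y)\geq t$. Hence $Y\subseteq V^t$, and comparing dimensions gives $\lambda_p(\cE)\leq\mu_p$. The displayed formula follows from $\sum_p\mu_p=\deg(\cF)=\deg(\cE)$.

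Thus $\delta(\cE)=0$ exactly when $\lambda_p(\cE)=\mu_p$ for all $p$, which means that $\rk(F^t(\cE))=\dim V^t$ for all $t$. In that case $\cF$ is semistable if and only if the canonical filtration of $\cE$ is trivial. By Theorem~\ref{t:HN} this is equivalent to the semistability of $\cE$.

The last part is Theorem~\ref{t:admissible}, as $\cL(\cF)$ is admissible.
\end{proof}

\begin{remark}
Theorem~\ref{t:trop} gives a way to choose the matroid without knowing any destabilizing subsheaf in advance. One generates $\cL(\cF)$ in rounds, adds a basis of each new subspace to $\cG$, and stops when the defect is zero. The theorem guarantees that this happens after finitely many rounds. The sufficiency of subspaces built from the $E^i(j)$ is the analogue of a theorem of Valdimarsson on Brascamp-Lieb data \cite{Val}.
\end{remark}

\section{Failure without modularity} \label{s:sharp}

We finish by proving Theorem~\ref{t:sharp}. Let $Q$ be a flat of a simple matroid $\cM$, and let $C=\{b_1,\dots,b_k\}$ be a set such that
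\begin{equation} \label{eq:C}
C\text{ is independent in }\cM,\qquad C\text{ is a circuit of }\cM/Q,\qquad \cl(C)\cap Q=\emptyset.
\end{equation}
Since $Q$ is a flat, $k\geq2$. Define a sheaf $\cE(Q,C)$ on $\trop(\mathbb P^k)$ by
$$E^0(1)=Q,\qquad E^i(1)=E^i(2)=\{b_i\}\ \text{ for } 1\leq i<k,\qquad E^k(1)=\{b_k\},$$
with all other $E^i(j)$ for $j\geq1$ empty. Each maximal cone omits one ray. The set $C$ is independent, and so is the union of a basis of $Q$ with any proper subset of $C$. Hence $\cE(Q,C)$ is a vector bundle. Given a realization of $\cM$, the same bases show that the spans of these flats define a toric vector bundle. Its proper subspaces belonging to different rays meet in $0$, so $\cE(Q,C)$ is a tropicalization of it.

\begin{theorem} \label{t:noHN}
If $Q$ is not modular, then there is a set $C$ satisfying \eqref{eq:C}. For any such $C$, the bundle $\cE(Q,C)$ has no Harder-Narasimhan filtration.
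\end{theorem}

\begin{proof}
Let $(Y,Q)$ be a nonmodular pair, and extend a basis of $Y\meet Q$ by a set $I$ to a basis of $Y$. Then $\cl(I)\cap Q=\emptyset$. The rank of $I$ in $\cM/Q$ is $\rk(Y\join Q)-\rk(Q)<|I|$. So $I$ contains a circuit $C$ of $\cM/Q$, and this satisfies \eqref{eq:C}.

Now fix $C$, and set $B=\cl(\{b_1,\dots,b_{k-1}\})$. We claim that every nonempty flat $Z$ has $\mu(Z)\leq2$, with equality only if $Z\subseteq B$. Let $p$ be the number of $i<k$ with $b_i\in Z$, let $\epsilon=|Z\cap\{b_k\}|$, and let $q=\rk(Z\meet Q)$. Then $\deg(Z)=2p+\epsilon+q$. If $C\not\subseteq Z$, then $C\cap Z$ is independent in $\cM/Q$, so $\rk(Z)\geq p+\epsilon+q$, and the claim follows. If $C\subseteq Z$, then $\deg(Z)=2k-1+q$. For $q=0$ we use $\rk(Z)\geq k$. For $q>0$ we have $Z\neq\cl(C)$, so $\rk(Z)\geq k+1$, and also $\rk(Z)\geq k-1+q$. In both cases $2\rk(Z)\geq2k+q>\deg(Z)$.

Suppose that $(F_l)$ is a Harder-Narasimhan filtration, with slopes $s_l$. We use the following observation. Suppose a nonempty flat $R$ equals $E_a$ for $u$ indices $a\in A$, and $l$ is least with $R\subseteq F_l$. Then $R\join F_{l-1}$ defines a subsheaf of $\cE_{F_l/F_{l-1}}$ of slope at least $u$, so $s_l\geq u$.

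The claim gives $s_1\leq2$. Applying the observation to $R=\{b_i\}$ for $i<k$, we find that $B\subseteq F_1$ and $s_1=2$. The claim then gives $F_1=B$. In particular $F_1\neq\cG$, and $s_2<2$.

Set $Q'=B\join(Q\meet F_2)$. If $b_k\in Q'$, then $\cl(C)$ defines a rank-one subsheaf of $\cE_{F_2/B}$ of degree $2$, contradicting $s_2<2$. So $b_k\notin Q'$. It follows that
$$\deg(F_2/B)=|F_2\cap\{b_k\}|+\rk(Q')-\rk(B)\leq\rk(F_2)-\rk(B),$$
so $s_2\leq1$, and $s_l<1$ for $l>2$. The observation applied to $R=Q$ now gives $Q\subseteq F_2$. But then $Q'=B\join Q$, which contains $b_k$ because $C$ is a circuit of $\cM/Q$. This is a contradiction.
\end{proof}

Combined with Corollary~\ref{c:modular}, this characterizes modularity.

\begin{corollary}
All flats of a simple matroid $\cM$ are modular if and only if every tropical toric vector bundle with matroid $\cM$ has a Harder-Narasimhan filtration.
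\end{corollary}

\begin{example} \label{e:U34}
Let $\cM=U_{3,4}$ on $\{1,2,3,4\}$, and fix positive integers $\alpha,\beta,\gamma$. On $\trop(\mathbb P^2)$ set
\begin{gather*}
E^0(j)=\{1\}\text{ for }1\leq j\leq\alpha,\qquad E^1(j)=\{2\}\text{ for }1\leq j\leq\beta,\\
E^2(j)=\{3,4\}\text{ for }1\leq j\leq\gamma,
\end{gather*}
with the later flats empty. This is a realizable bundle, and the case $\alpha=\beta=\gamma=1$ appears in \cite{KM}*{Example 7.13}. Give the four elements the weights $\alpha,\beta,\gamma,\gamma$. The degree of any flat is then the sum of the weights of its elements. The sheaf $\cE/\{1\}$ has rank two and degree $\beta+2\gamma$. It is never semistable, since the element $2$ defines a rank-one subsheaf of degree $\beta+\gamma$.

For $(\alpha,\beta,\gamma)=(2,1,1)$ there is no Harder-Narasimhan filtration, by Theorem~\ref{t:noHN}. The canonical filtration is $\emptyset\subsetneq\{1\}\subsetneq\cG$, with $(\lambda_1,\lambda_2,\lambda_3)=(2,1,1)$ and defect $1$.

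For $(3,3,2)$ the slope is $10/3$, and every proper flat has slope at most $3$. So $\cE$ is stable, and $\emptyset\subsetneq\cG$ is a Harder-Narasimhan filtration. However, $\cE_{\{1,2\}}$ is semistable of slope $3$, and $\cE/\{1,2\}$ has rank one and degree $2$. So $\emptyset\subsetneq\{1,2\}\subsetneq\cG$ is a second one.

For $(3,2,2)$ the bundle is semistable of slope $3$, and $\{1\}$ is the only proper flat of slope $3$. A Jordan-H\"older filtration must therefore have $F_1=\{1\}$. The next factor is either $\cE/\{1\}$, which is not stable, or of rank one and degree $2$. So there is no Jordan-H\"older filtration.
\end{example}

\begin{example} \label{e:vamos}
Let $\cM$ be the V\'amos matroid. It has rank four on $\{1,\dots,8\}$, and its dependent sets of size at most four are $1234$, $1456$, $1478$, $2356$, and $2378$. We claim that the lines $\cl(14)$ and $\cl(23)$ are disjoint in every simple extension of $\cM$. A common point would lie on the distinct planes $\cl(1456)$ and $\cl(2356)$, and so on the line $\cl(56)$. In the same way it would lie on $\cl(78)$. This is impossible, since $5678$ is a basis.

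Hence $Q=\cl(23)$ and $C=\{1,4\}$ satisfy \eqref{eq:C} in every extension. Every extension of the bundle $\cE(Q,C)$ on $\trop(\mathbb P^2)$ is thus again of this form, and has no Harder-Narasimhan filtration. By Corollary~\ref{c:extension} and Theorem~\ref{t:HN}, there is no such example of rank at most three.
\end{example}

\begin{example} \label{e:K24}
Let $\cM$ be the cycle matroid of the graph $K_{2,4}$, which has rank five. The edges form four paths $L_1,\dots,L_4$ of length two joining the two vertices of degree four. Define a bundle on $\trop(\mathbb P^1)$ by $E^0(1)=L_1\cup L_2$ and $E^1(1)=L_3\cup L_4$, with the later flats empty. Its slope is $6/5$. The flat $L_1\cup L_3$ has rank three and degree four, so the bundle is not semistable.

The graph automorphisms that preserve both $E^0(1)$ and $E^1(1)$ are automorphisms of the bundle, and act transitively on each of these two flats. So these are the only invariant proper nonempty flats, and both have slope $1<6/5$. There is therefore no isomorphism-invariant way to choose a destabilizing subsheaf of every bundle that is not semistable.
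\end{example}

\end{document}
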